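\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,url}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}

\title[Products of consecutive values of $x^4+1$]{Products of consecutive values of $x^4+1$ and prime divisors of even quartic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2008, Cilleruelo proved that $(1^2+1)(2^2+1)\cdots(N^2+1)$ is a square only for $N=3$. The corresponding product for $x^k+1$ is known to be a perfect power only finitely often when $k$ is odd. For $k=4$, Baier and Dey excluded fifth and higher powers, and the case of squares remained open. We prove that $(1^4+1)(2^4+1)\cdots(N^4+1)$ is a square, or even a powerful number, for only finitely many $N$. More generally, if $f$ is an irreducible even quartic whose Galois group is the Klein four-group and $N$ is large, then more than $N/35$ primes divide $f(1)\cdots f(N)$ exactly once. The proof combines Chebyshev's method with the parallelogram law, and uses a recent theorem on square factors of quartic values. Without that theorem, we also improve the known lower bound towards Cilleruelo's conjecture on the least common multiple of $f(1),\dots,f(N)$.
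\end{abstract}

\maketitle

\section{Introduction}

This article concerns the factorization of the product
$$\Omega_f(N)=f(1)f(2)\cdots f(N),$$
where $f\in\BZ[x]$ is irreducible over $\BQ$ and has degree at least $2$. One expects $\Omega_f(N)$ to be a perfect power for only finitely many $N$. One also expects the stronger statement that it is only finitely often \emph{powerful}, that is, divisible by the square of each of its prime factors. For $f=x^2+1$, Amdeberhan, Medina and Moll \cite{AMM} conjectured that $\Omega_f(N)$ is not a square once $N>3$, and Cilleruelo \cite{Ci1} proved this.

For a general $f$ the problem is unsolved. Cilleruelo, Luca, Quir\'os and Shparlinski \cite{CLQS} showed that at most $X^{11/12+o(1)}$ of the products with $N\le X$ are squares. Finiteness is known for irreducible quadratics, by work of Yang, Togb\'e and He \cite{YTH}, and Spiegelhalter and Vandehey \cite{SV} studied products of quadratics.

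The polynomials $x^k+1$ have received particular attention. G\"urel and Ki\c{s}isel \cite{GK} treated $k=3$, and Chen, Gong and Ren \cite{CGR} proved for every odd $k$ that the product is powerful only finitely often. For odd $k$ one can exploit the linear factor $x+1$. The first exponent not covered by these results is $k=4$. Here Baier and Dey \cite{BD} proved that some prime always divides the product with exponent at most $4$, which rules out fifth and higher powers. We settle the finiteness question for this polynomial.

\begin{theorem}\label{thm:main}
The integer $(1^4+1)(2^4+1)\cdots(N^4+1)$ is powerful for only finitely many $N$. In particular, it is a square, or any other perfect power, for only finitely many $N$.
\end{theorem}

This is a special case of a quantitative result. By a \emph{Klein polynomial} we mean a polynomial $ax^4+bx^2+c\in\BZ[x]$ of degree $4$ which is irreducible over $\BQ$ and for which $ac$ is a square. These are the irreducible even quartics whose Galois group is the Klein four-group. Examples are $x^4+q^4$ for any positive integer $q$, $x^4-x^2+1$ and $x^4-10x^2+1$. Let $U_f(N)$ be the product of the primes which divide $\Omega_f(N)$ exactly once.

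\begin{theorem}\label{thm:simple}
Let $f$ be a Klein polynomial. There is a number $C$, depending on $f$, such that for all $N\ge 2$,
$$\log U_f(N)\ge \left(3-2\sqrt[3]{3}\right)N\log N-CN.$$
Here $3-2\sqrt[3]{3}=0.1155\ldots$. For all sufficiently large $N$, more than $N/35$ primes divide $\Omega_f(N)$ exactly once.
\end{theorem}

Consequently we may allow a cofactor composed of small primes.

\begin{corollary}\label{cor:eq}
Let $f$ be a Klein polynomial. There are only finitely many $N$ for which
$$f(1)f(2)\cdots f(N)=ty^\ell$$
has a solution in integers $t,y,\ell$ such that $\ell\ge2$ and no prime factor of $t$ exceeds $\frac19N\log N$.
\end{corollary}

Our method also gives information on $L_f(N)=\lcm(f(1),\dots,f(N))$.

\begin{theorem}\label{thm:lcm}
Let $f$ be a Klein polynomial. There is a number $C$, depending on $f$, such that for all $N\ge2$,
$$\log L_f(N)\ge\left(3-\sqrt[3]{3}\right)N\log N-CN.$$
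\end{theorem}

The constant $3-\sqrt[3]{3}=1.5577\ldots$ improves on the value $3/2$ which follows from work of Technau \cite{Te} and of Entin \cite{En}. The value $3/2$ is exactly what one would find if every large prime divided two of the numbers $f(n)$, once each. Passing it is therefore what allows us to exclude squares.

The proof of Theorem \ref{thm:lcm} uses only classical facts. Theorems \ref{thm:main} and \ref{thm:simple} and Corollary \ref{cor:eq} need one further result, a bound for large square factors of quartic values from a recent preprint of OpenAI \cite{Op}. We quote it, without proof, as Proposition \ref{prop:squares}.

In section \ref{sec:quartics} we state the estimate on which all our results rest, Theorem \ref{thm:gcd}. Section \ref{sec:prelim} prepares its proof, which is given in section \ref{sec:gcd}. We deduce Theorem \ref{thm:lcm} in section \ref{sec:lcm} and the remaining results in section \ref{sec:simple}.

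\section{Prime divisors of values of even quartics}\label{sec:quartics}

Throughout, $N\ge2$ is an integer, and a prime is called \emph{large} if it exceeds $2N$. For a non-zero integer $k$ we write
$$k^*=\prod_{p>2N}p^{\ord_p k}.$$
Implied constants never depend on $N$.

Let $f=ax^4+bx^2+c$ be a Klein polynomial, and write $ac=e^2$ with $e\in\BZ$. We attach to $f$ the polynomial
\begin{equation}\label{eq:g}
g(x)=(ax^2+b)^2-4ac=(ax^2+b-2e)(ax^2+b+2e).
\end{equation}
For $f=x^4+1$ this is $(x^2-2)(x^2+2)$.

Both quadratic factors in \eqref{eq:g} are irreducible over $\BQ$. To check this, write the roots of $f$ as $\pm\alpha,\pm\beta$, with $\alpha^2+\beta^2=-b/a$ and $\alpha\beta=e/a$. Then $(\alpha\pm\beta)^2=(-b\pm2e)/a$, so the roots of $g$ are the four numbers $\pm\alpha\pm\beta$. If one of them were rational then, $\alpha\beta$ being rational, $\alpha$ would have degree at most $2$. This contradicts the irreducibility of $f$.

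Cilleruelo \cite{Ci2} conjectured that
$$\log L_h(N)\sim(d-1)N\log N$$
for every irreducible polynomial $h$ of degree $d\ge2$, and he proved this for $d=2$. Maynard and Rudnick \cite{MR} obtained a lower bound of order $N\log N$, and Sah \cite{Sa} obtained the lower bound $(1+o(1))N\log N$. These arguments, like those of Technau \cite{Te} and Entin \cite{En}, limit the number of values which any one large prime can divide. For an even quartic that number is $2$. We shall consider all the large primes together and show that they cannot all attain this limit.

For $1\le m<n\le N$ put
$$D(m,n)=\gcd\left(f(m)^*,f(n)^*\right),\qquad W=\sum_{1\le m<n\le N}\log D(m,n).$$

\begin{theorem}\label{thm:gcd}
If $f$ is a Klein polynomial, then
$$W\le\sqrt[3]{3}\,N\log N+O_f(N).$$
\end{theorem}

Irreducibility is needed here. If $f=x^4+x^2+1$, then $n^2+n+1$ divides both $f(n)$ and $f(n+1)$, and $\Omega_f(N)$ is $N^2+N+1$ times a square. In this case $g(1)=0$, so our proof does not apply, and the conclusion of Theorem \ref{thm:simple} is false.

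The proof follows Chebyshev's method, in which the size of a product is compared with the contributions of its prime factors. Cilleruelo \cite{Ci1} used this method for $x^2+1$. Within such a comparison, a factor common to two terms can be controlled by an auxiliary sequence evaluated at the difference of the indices, as Murty, S\'eguin and Stewart \cite{MSS} do for binary recurrence sequences. In our case $D(m,n)$ divides both $g(n-m)$ and $g(n+m)$. If $W$ is large, the differences and sums must then be spread over a long interval, since each value of $g$ has limited size. The parallelogram law bounds how far they can spread.

\section{Preliminaries for the proof of Theorem \ref{thm:gcd}}\label{sec:prelim}

We begin with a weighted form of a classical estimate, which goes back to Chebyshev and Nagell \cite{Na}.

\begin{proposition}\label{prop:cheb}
Let $h\in\BZ[x]$ have degree $d$ and no rational root, and suppose that it is a product of $\kappa$ polynomials irreducible over $\BQ$. Let $0<\theta\le2$ and let $w$ be continuously differentiable on $[0,\theta]$. Then
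$$\sum_{1\le n\le\theta N}w\left(\frac nN\right)\log h(n)^*=(d-\kappa)\,N\log N\int_0^\theta w(t)\,dt+O_{h,w,\theta}(N).$$
\end{proposition}

\begin{proof}
We may suppose that $N$ is so large that the content of $h$ has no large prime factor. The sum and the main term are both additive under multiplication of polynomials. Hence we may assume that $h$ is primitive and irreducible, so that $\kappa=1$ and $d\ge2$.

Let $\rho(q)$ be the number of roots of $h$ modulo $q$. By Hensel's lemma, $\rho(p^k)$ is bounded in terms of $h$ alone. By the prime ideal theorem (see \cite{Na}),
\begin{equation}\label{eq:mertens}
\sum_{p\le y}\frac{\rho(p)\log p}{p}=\log y+O(1)\qquad(y\ge2).
\end{equation}

Let $0<X\le2N$. Since $\log|h(n)|=d\log n+O(1)$ for $n\ge1$, and $X|\log(X/N)|=O(N)$, we have
\begin{equation}\label{eq:total}
\sum_{1\le n\le X}\log|h(n)|=dX\log N+O(N).
\end{equation}
Now let $p\le2N$. The number of positive integers $n\le X$ with $p^k\mid h(n)$ is $X\rho(p^k)/p^k+O(1)$, and it is zero unless $k=O(\log N/\log p)$. Summing over $k$, we find that
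$$\log p\sum_{1\le n\le X}\ord_p h(n)=X\,\frac{\rho(p)\log p}{p}+O\left(\frac{N\log p}{p^2}+\log N\right).$$
There are $O(N/\log N)$ primes $p\le2N$. By \eqref{eq:mertens}, their total contribution to \eqref{eq:total} is therefore $X\log N+O(N)$. Thus, uniformly for $0\le X\le2N$,
$$T(X):=\sum_{1\le n\le X}\log h(n)^*=(d-1)X\log N+O(N).$$
By partial summation, the sum in the proposition equals
$$w(\theta)T(\theta N)-\int_0^\theta w'(t)\,T(tN)\,dt.$$
We insert the estimate for $T$ and note that $\theta w(\theta)-\int_0^\theta tw'(t)\,dt=\int_0^\theta w(t)\,dt$.
\end{proof}

The next proposition describes the large primes common to two values of $f$. Part (i) is an instance of the bounds used in \cite{BD}, \cite{En} and \cite{Te}.

\begin{proposition}\label{prop:pairs}
Let $f$ be a Klein polynomial and let $g$ be given by \eqref{eq:g}.
\begin{enumerate}
\item[(i)] A large prime divides at most two of $f(1),\dots,f(N)$. Consequently the integers $D(m,n)$ with $1\le m<n\le N$ are pairwise coprime.
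\item[(ii)] For $1\le m<n\le N$, the integer $D(m,n)$ divides both $g(n+m)^*$ and $g(n-m)^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ and $n$ be distinct integers in $[1,N]$, and let $q$ be a power of a large prime which divides both $f(m)$ and $f(n)$. We have
$$f(n)-f(m)=(n-m)(n+m)\left(a(m^2+n^2)+b\right).$$
The first two factors are non-zero and have absolute value less than $2N$, so they are coprime to $q$. Hence
\begin{equation}\label{eq:sum}
a(m^2+n^2)+b\equiv0\pmod q.
\end{equation}
The identity $f(n)=n^2\left(a(m^2+n^2)+b\right)-am^2n^2+c$ then gives
\begin{equation}\label{eq:prod}
am^2n^2\equiv c\pmod q.
\end{equation}
By \eqref{eq:sum} and \eqref{eq:prod},
$$g(n\pm m)=\left(a(m^2+n^2)+b\pm2amn\right)^2-4ac\equiv4a\left(am^2n^2-c\right)\equiv0\pmod q.$$
As $g$ has no rational root, $g(n\pm m)\neq0$, and (ii) follows.

For (i) we assume that $2N\ge|a|$. \emph{This assumption is part of the hypothesis of \textup{(i)} and is kept from now on.} It is harmless, since the finitely many smaller $N$ affect only the constants in our theorems. Suppose that a large prime $p$ divides $f(l)$, $f(m)$ and $f(n)$ for three distinct integers $l,m,n$ in $[1,N]$. Applying \eqref{eq:sum} to the pairs $l,n$ and $m,n$ and subtracting, we see that $p$ divides $a(l-m)(l+m)$. Each of these three factors is non-zero and has absolute value at most $2N$, which is a contradiction. Finally, two different pairs involve at least three indices, so the corresponding integers $D(m,n)$ are coprime.
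\end{proof}

\section{The proof of Theorem \ref{thm:gcd}}\label{sec:gcd}

In this section $(m,n)$ always denotes a pair of integers with $1\le m<n\le N$. We shall bound the quantity
$$M=\sum_{(m,n)}(m^2+n^2)\log D(m,n)$$
from above by means of $f$, and from below by means of $g$.

Fix $k$ with $1\le k\le N$. The integers $D(m,n)$ for which $m=k$ or $n=k$ all divide $f(k)^*$, and they are pairwise coprime by Proposition \ref{prop:pairs}(i). Therefore
\begin{equation}\label{eq:capf}
\sum_{(m,n):\ k\in\{m,n\}}\log D(m,n)\le\log f(k)^*.
\end{equation}
We multiply by $k^2$ and sum over $k$. Proposition \ref{prop:cheb}, with $h=f$, $d-\kappa=3$, $\theta=1$ and $w(t)=t^2$, gives
\begin{equation}\label{eq:upper}
M\le\sum_{k=1}^N k^2\log f(k)^*=N^3\log N+O(N^3).
\end{equation}

For a positive integer $z$, let $\mathcal P_z$ be the set of pairs $(m,n)$ with $n+m=z$ or $n-m=z$, and put
$$V(z)=\sum_{(m,n)\in\mathcal P_z}\log D(m,n).$$
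By Proposition \ref{prop:pairs}, the integers $D(m,n)$ with $(m,n)\in\mathcal P_z$ are pairwise coprime divisors of the single integer $g(z)^*$. Hence
\begin{equation}\label{eq:capg}
0\le V(z)\le\log g(z)^*.
\end{equation}
Since $m\ge1$, each pair lies in exactly two of the sets $\mathcal P_z$. Together with the parallelogram law
$$(n+m)^2+(n-m)^2=2(m^2+n^2),$$
this shows that
\begin{equation}\label{eq:moments}
\sum_{z\ge1}V(z)=2W,\qquad\sum_{z\ge1}z^2V(z)=2M.
\end{equation}

Put $s=\sqrt[3]{3}$. By \eqref{eq:moments},
$$2s^2N^2W-2M=\sum_{z\ge1}\left(s^2N^2-z^2\right)V(z).$$
The terms with $z>sN$ are at most zero. We discard them and apply \eqref{eq:capg} to the others, obtaining
$$2s^2N^2W-2M\le\sum_{1\le z\le sN}\left(s^2N^2-z^2\right)\log g(z)^*.$$
Recall that $g$ is a product of two irreducible quadratics. We apply Proposition \ref{prop:cheb} with $h=g$, $d-\kappa=2$, $\theta=s$ and $w(t)=s^2-t^2$. As $\int_0^s(s^2-t^2)\,dt=\frac23s^3=2$, we get
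\begin{equation}\label{eq:lower}
2s^2N^2W-2M\le4N^3\log N+O(N^3).
\end{equation}
From \eqref{eq:upper} and \eqref{eq:lower},
$$2s^2N^2W\le6N^3\log N+O(N^3).$$
Since $3/s^2=s$, the theorem follows. \qed

\section{The proof of Theorem \ref{thm:lcm}}\label{sec:lcm}

Proposition \ref{prop:cheb} with $h=f$, $\theta=1$ and $w=1$ gives
\begin{equation}\label{eq:omega}
\log\Omega_f(N)^*=3N\log N+O(N).
\end{equation}
For a large prime $p$, let $i_p\ge j_p\ge0$ be the two largest entries of the list $\ord_pf(1),\dots,\ord_pf(N)$. By Proposition \ref{prop:pairs}(i), all the other entries are zero. Thus
\begin{equation}\label{eq:exponents}
\log\Omega_f(N)^*=\sum_{p>2N}(i_p+j_p)\log p,\qquad W=\sum_{p>2N}j_p\log p.
\end{equation}
Since $\ord_pL_f(N)=i_p$, we conclude that
$$\log L_f(N)\ge\sum_{p>2N}i_p\log p=\log\Omega_f(N)^*-W.$$
The result now follows from \eqref{eq:omega} and Theorem \ref{thm:gcd}. \qed

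\section{Proofs of Theorem \ref{thm:simple}, Corollary \ref{cor:eq} and Theorem \ref{thm:main}}\label{sec:simple}

A large prime can divide $\Omega_f(N)$ more than once either because it divides two of the factors or because its square divides one of them. Theorem \ref{thm:gcd} controls the first possibility. For the second we use the following result. It is the quartic case of the proposition in \cite[Section 1.2]{Op}, from which the density of squarefree values of quartics is derived there.

\begin{proposition}[OpenAI \cite{Op}]\label{prop:squares}
Let $h\in\BZ[x]$ be primitive and irreducible, of degree $4$ and with positive leading coefficient. There exists $\delta>0$, depending on $h$, such that
$$\#\left\{n\in\BZ:\ X<n\le2X,\ p^2\mid h(n)\text{ for some prime }p>X\right\}\ll_hX^{1-\delta}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Let $E$ be the set of integers $n\in[1,N]$ for which $f(n)$ is divisible by the square of a large prime. Write $f$ as an integer multiple of a primitive polynomial $h$ with positive leading coefficient. Since $2N\ge|a|$, we have $f(n)^*=h(n)^*$. Apply Proposition \ref{prop:squares}, in which we may take $\delta<1$, for those $X=N/2,N/4,\dots$ which are at least $1$. Summing the resulting bounds gives $\#E=O(N^{1-\delta})$, and so
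\begin{equation}\label{eq:exceptional}
\sum_{\substack{p>2N\\ i_p\ge2}}i_p\log p\le\sum_{n\in E}\log f(n)^*=O\left(N^{1-\delta}\log N\right)=O(N).
\end{equation}

Let $p$ be a large prime dividing $\Omega_f(N)$. There are three possibilities.

\emph{Case 1.} $i_p=1$ and $j_p=0$. Then $p$ divides $U_f(N)$.

\emph{Case 2.} $i_p=j_p=1$. Then $i_p+j_p=2j_p$.

\emph{Case 3.} $i_p\ge2$. Then $i_p+j_p\le i_p+2j_p$, and $i_p\log p$ is a term of the first sum in \eqref{eq:exceptional}.

Summing over $p$ and using \eqref{eq:exponents} and \eqref{eq:exceptional}, we find that
$$\log\Omega_f(N)^*\le\log U_f(N)+2W+O(N).$$
By \eqref{eq:omega} and Theorem \ref{thm:gcd}, there is a number $C$ such that
$$\log U_f(N)\ge\left(3-2\sqrt[3]{3}\right)N\log N-CN.$$

Every prime factor $p$ of $\Omega_f(N)$ satisfies $\log p\le4\log N+O(1)$. Hence the squarefree integer $U_f(N)$ has at least
$$\left(\frac{3-2\sqrt[3]{3}}{4}+o(1)\right)N=(0.02887\ldots+o(1))N$$
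prime factors. This exceeds $N/35$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eq}]
If $\Omega_f(N)=ty^\ell$ with $\ell\ge2$, then every prime factor of $U_f(N)$ divides $t$. By the Prime Number Theorem,
$$\log U_f(N)\le\sum_{p\le\frac19N\log N}\log p=\left(\tfrac19+o(1)\right)N\log N.$$
Since $\frac19<3-2\sqrt[3]{3}$, Theorem \ref{thm:simple} shows that $N$ is bounded in terms of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial $x^4+1$ is irreducible and has $ac=1$, so it is a Klein polynomial. By Theorem \ref{thm:simple}, for every sufficiently large $N$ some prime divides $(1^4+1)\cdots(N^4+1)$ exactly once.
\end{proof}

\section{Concluding remarks}

We expect that $(1^4+1)\cdots(N^4+1)$ is never powerful, but we have proved only finiteness. A numerical bound for $N$ by our method would require an explicit form of Proposition \ref{prop:squares}.

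The problem for a general irreducible polynomial remains open. Our argument depends on the factorization \eqref{eq:g}. For an irreducible even quartic with cyclic or dihedral Galois group, Proposition \ref{prop:pairs} still holds with $g=(ax^2+b)^2-4ac$. However, $g$ is then irreducible, so $d-\kappa$ equals $3$ rather than $2$. The constant obtained in section \ref{sec:gcd} becomes $s+s^{-2}$, which exceeds $3/2$ for every $s>0$.

\end{document}
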